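# Optimal column subset selection for entrywise losses

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how well a few columns of an $n\times d$ matrix can compete with its best rank-$k$ approximation under an entrywise loss. For every monotone doubling loss, we determine the optimal distortion with $O(k\log(2d/k))$ columns, up to a constant factor. For the Huber loss it is $\Theta(\sqrt k)$, improving the previous bound $O(k)$.

For the entrywise $\ell_p$ norm, $1\le p\le\infty$, we give a polynomial-time algorithm that selects $\lceil 1.01k\rceil$ columns and has the optimal distortion $O(k^{|1/2-1/p|})$. Previous algorithms with comparable distortion used order $k\log d$ columns or more.

For the Huber loss, the dependence on $d$ cannot be removed. Distortion $D\ge C\sqrt k$ requires $\Theta(k+k\log(d/k)/\log D)$ columns in the worst case, and this number can be achieved in polynomial time.

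## 1. Introduction

A *loss* is an even function $g$ with $g(0)=0$ that is positive and nondecreasing on $(0,\infty)$ and satisfies $g(2x)\le\beta g(x)$ for a constant $\beta$. Up to constant factors, these are the approximately monotone functions with an approximate triangle inequality studied in [SWZ19, WY23].

Write $\|Y\|_g=\sum_{i,j}g(Y_{ij})$. Let $A\in\mathbb R^{n\times d}$ have columns $a_j$, let $1\le k\le d$, and put
$$\mathrm{OPT}=\inf_{\operatorname{rank}L\le k}\|A-L\|_g,\qquad \mathrm{cost}(S)=\inf_X\|A-A_SX\|_g ,$$
where $A_S$ consists of the columns indexed by $S$. The set $S$ has *distortion* at most $D$ if $\mathrm{cost}(S)\le D\cdot\mathrm{OPT}$. For the entrywise $\ell_p$ norm we use the same definitions with the norm itself, not its $p$th power. Throughout, $\theta=|1/2-1/p|$.

As in earlier work, the algorithm for general $g$ uses an oracle that solves the regression problem $\min_x\|b-Bx\|_g$ within a factor $\rho$. The Huber loss and the $\ell_p$ norms need no oracle. Randomized algorithms succeed with probability at least $0.99$.

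### Previous results

Let $\mathrm{ati}_t$ be the least constant with $g(\sum_{i\le t}x_i)\le \mathrm{ati}_t\sum_i g(x_i)$. Say that $g$ has *linear growth* if $g(y)/g(x)\ge\mathrm{lin}\cdot y/x$ for $0<x\le y$. The table lists the best polynomial-time bounds we know of. In it, $\mathrm{ati}$ means $\mathrm{ati}_t$ for some $t$ with $k\le t\le\tilde O(k)$.

| Loss | Columns | Distortion | Source |
|---|---|---|---|
| general | $O(k\log d)$ | $O(\rho\,\mathrm{ati}\,k\log k)$ | [SWZ19] |
| linear growth | $O(k\log\log k\,\log^2d)$ | $O(\rho\,\mathrm{ati}\sqrt{k\log\log k}/\mathrm{lin})$ | [WY23, Thm. 1.5] |
| Huber | $O(k\log d)$ | $O(k)$ | [WY23, BMV23] |
| $\ell_p$, $p<2$ | $\tilde O(k)\log d$ | $\tilde O(k^{\theta})$ | [MW21] |
| $\ell_p$, $p>2$ | $O(k\log d)$ | $O(k^{\theta})$ | [WY23] |

The volumetric spanners of [BMV23] remove the $\log\log k$ factors from the second row. Without dependence on $d$, [MW21] obtains $\tilde O(k^2)$ columns and distortion $\tilde O(k)$ for $\ell_1$. Exhaustive search finds $k$ columns with $\ell_p$ distortion $(k+1)^{1/2+\theta}$ in $d^k\operatorname{poly}(nd)$ time [CGK+17, DWZ+19]. The approximation schemes of [BBB+19, ABH26] take time exponential in $k$ and do not select columns.

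Lower bounds of $k^{\theta-o(1)}$ for $\tilde O(k)$ columns were known for $p=1$ [SWZ17], $1<p<2$ [MW21] and $p=\infty$ [WY23]. Woodruff and Yasuda [WY23] asked whether $k^\theta$ is tight for $2<p<\infty$, and whether distortion $O(\sqrt k)$ is possible for the Huber loss. We answer both questions affirmatively.

### New results

The distortion is governed by how far $g$ is from a quadratic over a range of scales of ratio $\sqrt k$:
$$\kappa_g(k)=\sup\left\{\frac{g(u)/u^2}{g(v)/v^2}\;:\;u,v>0,\ \ k^{-1/2}\le \frac uv\le k^{1/2}\right\}.$$

**Theorem 1 (every loss).** For every loss $g$, a polynomial-time algorithm with a regression oracle finds a set $S$ of $O(k\log(2d/k))$ columns and a matrix $X$ with
$$\|A-A_SX\|_g\le O_\beta(\rho\,\kappa_g(k))\cdot\mathrm{OPT}.$$

**Theorem 2 (matching lower bound).** For every loss $g$ and all integers $k\ge1$ and $t\ge4$, there is a matrix with at most $tk$ columns on which every set of at most $tk/4$ columns has distortion at least $t^{-O_\beta(1)}\kappa_g(k)$. For the $\ell_p$ norm, $1\le p\le\infty$, the corresponding bound is $t^{-O_p(1)}k^\theta$.

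For a large constant $t$, the column budget of Theorem 1 on these matrices is below $tk/4$. Hence $\kappa_g(k)$ is the optimal distortion for that budget, for each individual loss.

Theorem 1 improves both parameters of [WY23, Theorem 1.5]. Indeed,
$$\kappa_g(k)\le\max\{\sqrt k/\mathrm{lin},\ 2\,\mathrm{ati}_{\lceil\sqrt k\rceil}\},$$
so a product is replaced by a maximum. To see this, use linear growth when $u\le v$, and use $g(u)\le \mathrm{ati}_{\lceil\sqrt k\rceil}\lceil u/v\rceil g(v)$ when $u>v$.

For the Huber, Fair and $\ell_1$–$\ell_2$ losses, $\kappa_g(k)=\sqrt k$. For the Cauchy and Tukey losses it is $k$, and for $|x|^p$ it is $k^{p\theta}$.

**Theorem 3 ($\ell_p$ with no dependence on $d$).** Fix $p\in[1,\infty]$ and let $0<\varepsilon\le1$. For rational $A$, one can find in polynomial time

1. at most $\lceil(1+\varepsilon)k\rceil$ columns with $\ell_p$ distortion $O(\varepsilon^{-3/2}k^{\theta})$;
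2. at most $k$ columns with $\ell_p$ distortion $O(k^{3/2})$.

The implied constants are absolute. For $p=\infty$ the algorithm is deterministic.

For constant $\varepsilon$, part 1 is optimal up to constant factors in both size and distortion. We do not claim that part 2 is optimal.

**Theorem 4 (the Huber trade-off).** There is an absolute constant $C$ such that, for $D\ge C\sqrt k$, the worst-case number of columns needed for Huber distortion $D$ on matrices with $d$ columns is
$$\Theta\!\left(k+\frac{k\log(d/k)}{\log D}\right).$$
For rational $A$, the upper bound is achieved in polynomial time. The lower bound holds for all $D\ge2$.

### Methods and credit

Theorem 1 uses the sample-and-discard scheme of [CGK+17, SWZ19, MW21]. The new step replaces well-conditioned spanning sets by an orthogonal projection, analyzed one row at a time.

Theorems 3 and 4 use a new algorithm, which combines adaptive sampling [DRVW06, DV07] with deletions. Triangular matrices of norming functionals come from the analysis of greedy reduced bases [DPW13]. Determinant-based exchanges are classical; see [BMV23]. We add a geometric discount on past columns and functionals, which lets the process run for many steps while holding only $O(k)$ columns.

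Theorem 2 uses Kashin subspaces [Kas77, GG84]. Its second construction adapts the hard instance of [SWZ17].

## 2. Proof of Theorem 1

Write $\kappa=\kappa_g$. Changing $u$ by a factor of at most $2$ changes $g(u)/u^2$ by a factor of at most $\max(4,\beta)$. Therefore
$$\kappa(4k)\le\max(4,\beta)\,\kappa(k).\tag{1}$$

**Lemma 5.** If $y,z\in\mathbb R^m$ and $\|z\|_2\le\|y\|_2$, then $\|z\|_g\le3\kappa(2m)\|y\|_g$.

*Proof.* We may assume $b=\|y\|_2>0$. Put $a=b/\sqrt{2m}$ and $\mu=\inf_{a\le u\le b}g(u)/u^2$. Then
$$\mu u^2\le g(u)\le\kappa(2m)\mu u^2\qquad(a\le u\le b).$$
Coordinates with $|y_i|<a$ contribute at most $b^2/2$ to $\|y\|_2^2$, so $\|y\|_g\ge\mu b^2/2$. On the other hand,
$$\|z\|_g\le\sum_i g(\max\{|z_i|,a\})\le\kappa(2m)\mu\,(b^2+ma^2)=\tfrac32\kappa(2m)\mu b^2.\qquad\square$$

In this section, the *distance* from a vector $b$ to a subspace is the infimum of $\|b-v\|_g$ over $v$ in the subspace.

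**Lemma 6.** Let $B=L+\Delta$ have at most $m$ columns, with $\operatorname{rank}L\le k$. Let $r_j$ be the distance from column $j$ of $B$ to the span of the other columns. There is a set $J$ containing all but at most $2k$ of the column indices such that
$$\sum_{j\in J}r_j\le K\|\Delta\|_g,\qquad K=3\beta\kappa(2m).$$

*Proof.* Let $P$ be the orthogonal projection onto $\ker L$. Then $BP=\Delta P$. Applying Lemma 5 to each row gives $\|BP\|_g\le3\kappa(2m)\|\Delta\|_g$.

Let $J=\{j:P_{jj}\ge1/2\}$. Since $\operatorname{tr}(I-P)\le k$, at most $2k$ indices lie outside $J$. For $j\in J$, the vector $BPe_j/P_{jj}$ is column $j$ of $B$ plus a combination of the other columns. Hence $r_j\le\beta\|BPe_j\|_g$. Sum over $J$. $\square$

**Algorithm.** Put $m=16k$, $V=[d]$ and $S=\emptyset$. While $N=|V|>32k$, perform the following round.

1. Draw $m-1$ independent uniform indices from $V$. Use the oracle to fit every column of $V$ by the sampled columns. The *score* of the sample is the $\lceil N/2\rceil$-th smallest fitting cost.
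2. Repeat step 1 $O(\log d)$ times and keep the sample with the least score.
3. Add this sample to $S$. Remove from $V$ the $\lceil N/2\rceil$ columns it fits best, and record their coefficients in $X$.

Finally, add the remaining columns of $V$ to $S$. There are at most $\log_2(d/k)$ rounds, so $|S|=O(k\log(2d/k))$.

**Analysis.** Write $A=L+\Delta$ with $\operatorname{rank}L\le k$ and $\|\Delta\|_g\le2\,\mathrm{OPT}$. (If $\mathrm{OPT}=0$, then $A$ is a limit of matrices of rank at most $k$, so we may take $L=A$.) Let $c_1\ge\dots\ge c_d$ be the sorted losses of the columns of $\Delta$.

Fix a round and put $\tau=c_{\lceil N/8\rceil}$. Call a column *heavy* if its loss in $\Delta$ exceeds $\tau$. Fewer than $N/8$ columns are heavy.

Consider $m$ independent uniform draws from $V$. Call a draw *bad* if its distance from the span of the other $m-1$ draws exceeds $8K\tau$. Apply Lemma 6 to the non-heavy draws, whose total loss in $\Delta$ is at most $m\tau$. It shows that at most $2k+m/8=m/4$ of them are bad. The expected number of heavy draws is at most $m/8$. By symmetry, the last draw is bad with probability at most $3/8$.

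By Markov's inequality, with probability at least $1/4$ the first $m-1$ draws leave at most half of $V$ at distance above $8K\tau$. Such a sample has score at most $8\rho K\tau$. The repetitions ensure that, with probability at least $0.99$, every round finds such a sample.

The columns removed in a round then cost at most $8\rho KN\tau$ in total. Since $N>32$,
$$N\tau\le32\sum_{N/16<i\le N/8}c_i .$$
The next round has size $\lfloor N/2\rfloor$, so these index ranges are disjoint across rounds. The total cost is at most $256\rho K\|\Delta\|_g$. By (1), $K=O_\beta(\kappa(k))$. $\square$

## 3. A discounted exchange process

Fix a capacity $s\ge k$ and put
$$m=s+1,\qquad \ell=m-k,\qquad\gamma=1-1/m.$$
Then $\sum_{i\ge0}\gamma^i=m$ and $\gamma^s\ge1/e$. For a sequence $y_1,y_2,\ldots\in\mathbb R^n$, the corresponding capital letter denotes the discounted matrix
$$Y_t=[\gamma^{t-1}y_1,\ \dots,\ \gamma y_{t-1},\ y_t].$$

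We write $M[I]$ for a column submatrix and $\operatorname{vol}M=\det(M^\top M)^{1/2}$. The nuclear norm is $\|M\|_*$, and $\|M\|_{\rm col}$ is the sum of the Euclidean norms of the columns.

A *buffer* receives pairs $(b_t,f_t)\in\mathbb R^n\times\mathbb R^n$ and maintains a set $I_t\subseteq[t]$ of size at most $s$, starting from $I_0=\emptyset$. An insertion is *legal* if
$$\langle f_t,b_t\rangle\ge1\qquad\text{and}\qquad\langle f_t,b_u\rangle=0\ \text{ for all }u\in I_{t-1}.$$

On an insertion, form $M_t=F_t^\top B_t$ and $J_t=I_{t-1}\cup\{t\}$.

- If $t\le s$, set $I_t=J_t$.
- Otherwise, find the column of $M_t[J_t]$ with the least Euclidean distance from the span of the other columns. Call this distance $h_t$, and obtain $I_t$ by deleting that column's index from $J_t$.

The rows of $M_t$ involve all past functionals, including those whose indices have been deleted.

The next lemma says that the vectors in a long legal sequence cannot stay close to a $k$-dimensional subspace.

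**Lemma 7.** Suppose a buffer receives $T$ legal insertions, $|\langle f_i,b_u\rangle|\le U$ for all $i,u$, and
$$T\ge T_0:=\lceil2m\ln(emU)\rceil.$$
Let $y_1,\dots,y_T$ be vectors such that all $b_u-y_u$ lie in one subspace of dimension at most $k$. Put $E_t=F_t^\top Y_t$ and $c_0=e^{-5}/2$. Then
$$\frac1T\sum_{t=1}^T\|E_t\|_*\ge \frac{c_0\,\ell^{3/2}}{\sqrt m},\qquad\frac1T\sum_{t=1}^T\|E_t\|_{\rm col}\ge c_0 .$$

*Proof.* We first bound the average of $h_t$ from below. Let $v_t=\operatorname{vol}M_t[I_t]$, with $v_0=1$. Legality gives
$$M_t[J_t]=\begin{pmatrix}\gamma^2M_{t-1}[I_{t-1}]&*\\0&\langle f_t,b_t\rangle\end{pmatrix}.$$
The last column is at distance at least $1$ from the span of the others. Thus
$$\operatorname{vol}M_t[J_t]\ge\gamma^{2s}v_{t-1}\ge e^{-2}v_{t-1}.$$
By induction, all these matrices have full column rank. A deletion divides the volume by $h_t$, so
$$v_T\ge e^{-2T}\prod_{t=m}^Th_t^{-1}.$$

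Every column of $M_T$ has norm at most $U\sqrt m$. By Hadamard's inequality, $v_T\le(U\sqrt m)^s\le e^{T/2}$. Hence $\prod_{t=m}^Th_t\ge e^{-5T/2}$. This product has $T-s\ge T/2$ factors, so their geometric mean is at least $e^{-5}$. The arithmetic–geometric mean inequality gives
$$\sum_{t=m}^Th_t\ge c_0T.\tag{2}$$

We next bound each $h_t$ from above. Fix $t\ge m$ and write $M=M_t[J_t]$ and $E=E_t[J_t]$. These matrices have $m$ columns, and $\operatorname{rank}(M-E)\le k$.

Let $\sigma_1\ge\dots\ge\sigma_m>0$ be the singular values of $M$. Weyl's inequality gives $\sum_{i>k}\sigma_i\le\|E\|_*\le\|E_t\|_*$. Each diagonal entry of $(M^\top M)^{-1}$ is the inverse squared distance of a column from the span of the others. Using convexity of $x^{-2}$,
$$\frac m{h_t^2}\ge\operatorname{tr}(M^\top M)^{-1}\ge\sum_{i>k}\sigma_i^{-2}\ge\frac{\ell^3}{\|E_t\|_*^2}.$$
So $h_t\le\sqrt m\,\ell^{-3/2}\|E_t\|_*$.

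Also, $M-E$ has a kernel vector $z$ with $\|z\|_\infty=1$. One coordinate of $z$ is $\pm1$, so
$$h_t\le\|Mz\|_2=\|Ez\|_2\le\|E_t\|_{\rm col}.$$
Substituting these two bounds into (2) proves the lemma. $\square$

**Lemma 8.** Let $1/p+1/p'=1$, and let $f_1,\dots,f_T$ and $y_1,\dots,y_T$ be any vectors with $\|f_i\|_{p'}\le\phi$. Put $\bar y=(\frac1T\sum_u\|y_u\|_p^p)^{1/p}$, read as a maximum when $p=\infty$. Then
$$\frac1T\sum_t\|F_t^\top Y_t\|_*\le m^{1+\theta}\phi\,\bar y,\qquad\frac1T\sum_t\|F_t^\top Y_t\|_{\rm col}\le m^{3/2}\phi\,\bar y .$$

*Proof.* For weights $w_i\in(0,1]$ with $\sum_i w_i\le m$, and for $1\le r\le\infty$,
$$\Big(\sum_i w_i^2x_i^2\Big)^{1/2}\le m^{(1/2-1/r)_+}\Big(\sum_i w_i|x_i|^r\Big)^{1/r}.\tag{3}$$
For $r\le2$, this follows from $\|\cdot\|_2\le\|\cdot\|_r$ and $w_i^r\le w_i$. For $r\ge2$, it follows from $w_i^2\le w_i$ and Hölder's inequality.

Let $\|Y\|_{r,2}$ be the $\ell_r$ norm of the vector of Euclidean row norms of $Y$. Apply (3) to each row, with weights $\gamma^{t-i}$. Using Jensen's inequality for the average over $t$, we get
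$$\|F_t\|_{p',2}\le m^{(1/2-1/p')_++1/p'}\phi,\qquad\frac1T\sum_t\|Y_t\|_{p,2}\le m^{(1/2-1/p)_++1/p}\,\bar y .$$
The matrix $F_t^\top Y_t$ is the sum of the outer products of corresponding rows. The triangle and Hölder inequalities therefore give $\|F_t^\top Y_t\|_*\le\|F_t\|_{p',2}\|Y_t\|_{p,2}$. The two exponents of $m$ add up to $1+\theta$, which proves the first bound.

Column $u$ of $F_t^\top Y_t$ has norm at most $\gamma^{t-u}\sqrt m\,\phi\|y_u\|_p$. Summing over $u$ and $t\ge u$ proves the second bound. $\square$

**Bit sizes.** Write a rational input as an integer matrix divided by a positive integer, with all these integers at most $W$ in absolute value. If $a_j\notin\operatorname{span}A_S$, then
$$\min_x\|a_j-A_Sx\|_\infty\ge(nW)^{-|S|-1}.\tag{4}$$
Indeed, we may assume the columns in $S$ are independent. For the integer matrix, the Euclidean distance is a ratio of two volumes. The numerator is at least $1$, and the denominator is at most $(\sqrt nW)^{|S|}$. Rescaling and passing to $\ell_\infty$ lose a factor of at most $\sqrt nW$.

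## 4. Proof of Theorem 3

Use one buffer, with $s=\lceil(1+\varepsilon)k\rceil$ for part 1 and $s=k$ for part 2. Each inserted $b_t$ will be a multiple of a column of $A$. Let $S_t$ be the set of columns held just before step $t$.

**Algorithm.** Put $U=2(nW)^{s+2}$ and $T=T_0=O(k^2\log(2nW))$. For $t=1,\dots,T$:

1. For each $j$, find $f^j\perp\operatorname{span}A_{S_t}$ with $\|f^j\|_{p'}\le1$ and
$$r_j:=\langle f^j,a_j\rangle\ge\tfrac12\min_x\|a_j-A_{S_t}x\|_p .$$
2. Put $R_t=\|(r_1,\dots,r_d)\|_p$, so that $\mathrm{cost}(S_t)\le2R_t$. If $R_t=0$, return $S_t$.
3. Choose $j$ with probability $r_j^p/R_t^p$. If $p=\infty$, choose a $j$ with the largest $r_j$. Insert $(a_j/r_j,\ f^j)$.

Return a set $S_t$ with the least $R_t$.

By duality, step 1 asks for a factor-$2$ solution of a convex program whose value is $\min_x\|a_j-A_{S_t}x\|_p$. By (4), this value is either zero or at least $(nW)^{-s-1}$. A rational solution can therefore be found in polynomial time, working in a rational basis of the orthogonal complement.

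The buffer operates on rationals of polynomial bit length. Constant-factor errors in $R_t$ and in the sampling probabilities affect only the constants below. So the algorithm runs in polynomial time.

**Analysis.** Every insertion is legal, and (4) gives $|\langle f_i,b_u\rangle|\le\|b_u\|_p\le U$.

Write $A=L+\Delta$ with $\operatorname{rank}L\le k$ and $\|\Delta\|_p=\mathrm{OPT}$, and let $\delta_j$ be the columns of $\Delta$. If step $t$ chooses $j$, put $y_t=\delta_j/r_j$. Then $b_t-y_t$ lies in the column space of $L$. If all $T$ insertions take place, Lemmas 7 and 8 give
$$\bar y\ge \frac{c_0}{\Gamma},\qquad\Gamma=\min\{(m/\ell)^{3/2}m^\theta,\ m^{3/2}\}.\tag{5}$$

Put $D=100\Gamma/c_0$, and let $\mathcal F$ be the event that $R_t>D\cdot\mathrm{OPT}$ for all $t\le T$. For $p<\infty$, conditioning on the past gives
$$\mathbb E\big[\|y_t\|_p^p\mid\text{past}\big]=\sum_{j:r_j>0}\frac{r_j^p}{R_t^p}\cdot\frac{\|\delta_j\|_p^p}{r_j^p}\le\frac{\mathrm{OPT}^p}{R_t^p}.$$
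Since $R_t$ is determined by the past,
$$\mathbb E\big[\|y_t\|_p^p\,\mathbf 1\{R_t>D\cdot\mathrm{OPT}\}\big]\le D^{-p}.$$
Averaging over $t$ gives $\mathbb E[\bar y^p\mathbf 1_{\mathcal F}]\le D^{-p}$. By (5), $\Pr(\mathcal F)\le100^{-p}$. For $p=\infty$, the event $\mathcal F$ implies $\bar y\le1/D$, which contradicts (5).

Outside $\mathcal F$, the output has distortion at most $2D=O(\Gamma)$. In part 1, $m/\ell\le1+1/\varepsilon$ and $m\le2k+1$. In part 2, $m=k+1$. Both claims follow. $\square$

## 5. Proof of Theorem 4

The Huber loss is $H(x)=x^2/2$ for $|x|\le1$ and $H(x)=|x|-1/2$ otherwise.

### 5.1 Upper bound

Fix an integer $\Lambda\ge2$ and put $q=1+\lfloor\log_\Lambda(2d)\rfloor$. We show how to select at most $2kq$ columns with distortion $O(\sqrt k+\Lambda)$.

This implies the upper bound. For $D\ge C\sqrt k$, take $\Lambda=\lfloor cD\rfloor$ with a small absolute constant $c$. If $C$ is large enough, then $\Lambda\ge\max\{2,\sqrt k,\sqrt D\}$. The distortion is then at most $D$, and $q\le4+2\log(d/k)/\log D$.

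**Algorithm for a target cost $\tau$.** Keep $q$ buffers, numbered $0,\dots,q-1$, each with capacity $s=2k$ and its own time counter. Put $\tau_i=\tau\Lambda^{-i}$ and $U=\max\{1,2ndW/\tau\}$. Repeat the following at most $2qT_0$ times.

1. Let $S$ be the set of columns held in any buffer. If $\mathrm{cost}(S)\le\tau$, stop and return $S$.
2. For each $j$, compute an optimal Huber residual $z_j=a_j-A_Sx_j$. Put
$$\lambda=\tau/\mathrm{cost}(S)<1,\qquad r_j=\lambda\|z_j\|_H,\qquad f^j=\lambda H'(z_j),$$
where $H'$ acts on each coordinate.
3. Among indices with $r_j\ge\tau/(2d)$, choose $j$ with probability proportional to $r_j$. Insert $(a_j/r_j,\ f^j)$ into the buffer $i$ with $\tau_i/\Lambda<r_j\le\tau_i$.

Huber regression is a convex quadratic program, so it can be solved exactly in polynomial time [KTK80].

**Analysis.** Optimality of $z_j$ gives $f^j\perp\operatorname{span}A_S$. Since $xH'(x)\ge H(x)$, $|H'(x)|\le1$ and $H'(x)^2\le2H(x)$,
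$$\langle f^j,a_j\rangle\ge r_j,\qquad\|f^j\|_\infty\le1,\qquad\|f^j\|_2^2\le2r_j.\tag{6}$$
So all insertions are legal, and all inner products in Lemma 7 are bounded by $U$.

Write $A=L+\Delta$ with $\operatorname{rank}L\le k$ and $\|\Delta\|_H=\mathrm{OPT}$. Give an insertion of column $j$ the *charge* $\xi=\|\delta_j\|_H/r_j$. We have $\sum_jr_j=\tau$, and the indices excluded in step 3 contribute at most $\tau/2$. Thus $j$ is chosen with probability at most $2r_j/\tau$, and each step has expected charge at most $2\,\mathrm{OPT}/\tau$.

Consider an insertion into buffer $i$. Split $\delta_j/r_j=y'+y''$, where $y'$ contains the coordinates at which $\delta_j$ exceeds $1$ in absolute value. Then
$$\|y'\|_1\le2\xi,\qquad\|y''\|_2^2\le2\xi/r_j\le2\xi\Lambda/\tau_i .$$
By (6), every functional sent to this buffer has $\ell_\infty$ norm at most $1$ and $\ell_2$ norm at most $\sqrt{2\tau_i}$.

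Suppose this buffer receives at least $T_0$ insertions, with average charge $\bar\xi$. Apply Lemma 7, noting that $\ell\ge m/2$. Bound the nuclear norms by the triangle inequality and Lemma 8, using $p=1$ for $y'$ and $p=2$ for $y''$. This gives
$$\frac{c_0m}{3}\le2m^{3/2}\,\bar\xi+2m\sqrt{\Lambda\bar\xi}.$$
Hence $\bar\xi\ge c_1/(\sqrt k+\Lambda)$ for an absolute constant $c_1>0$.

If the run does not stop, at least $qT_0$ insertions go to buffers that receive at least $T_0$ each. The total charge is then at least $qT_0c_1/(\sqrt k+\Lambda)$. The expected total charge is at most $4qT_0\mathrm{OPT}/\tau$. By Markov's inequality, the run stops with probability at least $0.99$ whenever
$$\tau\ge\tau^*:=400(\sqrt k+\Lambda)\,\mathrm{OPT}/c_1 .$$

**Choosing $\tau$.** By (4), every nonzero value of $\mathrm{cost}(S)$ exceeds $\tau_{\min}=\frac14(nW)^{-2d-2}$. Try $\tau=\tau_{\min},2\tau_{\min},4\tau_{\min},\dots$ until a run stops. This happens at the latest when $\tau\ge\|A\|_H$, so there are polynomially many runs. With probability at least $0.99$, the resulting cost is zero or at most $2\tau^*$.

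For real $A$, the same argument proves existence: let $W$ bound the entries, and take $\tau_{\min}$ below every nonzero value of $\mathrm{cost}(S)$.

### 5.2 Lower bound

A matrix of rank $k$ requires $k$ columns. Now let $D\ge2$ and put
$$R=\lceil385D\rceil,\qquad h=\left\lfloor\frac{\log(d/k)}{3\log R}\right\rfloor,\qquad N=R^{3h}.$$
It suffices to show that, when $h\ge1$, more than $kh/2$ columns can be necessary.

We build a block with $h$ types of columns, numbered $0,\dots,h-1$. Put $c_i=R^{3i}$. The block has one *shared* row and, for each type, one *spike* row and $N$ *flat* rows. A column of type $i$ has

- the entry $NR^{2i}$ in the shared row;
- the entry $c_i$ in the spike row of type $i$;
- the entry $\sqrt{c_i/N}$ in each flat row of type $i$;
- zeros elsewhere.

Include $R^{3(h-1-i)}$ identical columns of type $i$. The block has at most $R^{3h}\le d/k$ columns. Keeping only the shared row is a rank-one approximation. It costs at most $\frac32c_i$ per column of type $i$, and at most $\frac32hR^{3(h-1)}$ in total.

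**Claim.** Fitting a column of type $j$ by columns of other types costs at least $c_jR/128$.

Write the total coefficient on type $i\ne j$ as $x_i=u_iR^{2(j-i)}$. The residual in the shared row is $NR^{2j}(1-\sum_iu_i)$. If $\sum_i|u_i|<1/2$, this row costs at least $N/4\ge c_jR/128$.

Otherwise some $i\ne j$ has $|u_i|\ge2^{-|i-j|}/4$. There are two cases.

- If $i>j$, the residual in the spike row of type $i$ has size $|u_i|c_jR^{i-j}\ge c_jR/8\ge1$. It costs at least $c_jR/16$.
- If $i<j$, then $x_i^2c_i=u_i^2c_jR^{j-i}\ge c_jR/64$. Each flat row of type $i$ has residual at least $\sqrt{c_jR/(64N)}$ in absolute value. This number is at most $1$, so these rows cost at least $c_jR/128$ in total.

This proves the claim.

Take the direct sum of $k$ blocks and pad it with zero columns to width $d$. Columns of one block do not help to fit another block. A set $S$ of at most $kh/2$ columns misses at least $kh/2$ of the $kh$ pairs (block, type). Therefore
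$$\frac{\mathrm{cost}(S)}{\mathrm{OPT}}\ge\frac{(kh/2)\,R^{3(h-1)}R/128}{\frac32kh\,R^{3(h-1)}}=\frac R{384}>D.\qquad\square$$

## 6. Proof of Theorem 2

We use the theorem of Kashin, Garnaev and Gluskin [Kas77, GG84]:

> There is an absolute constant $C_0\ge1$ such that, for all integers $1\le\ell\le m$, some subspace $Z\subseteq\mathbb R^m$ of codimension at most $\ell$ satisfies $\|z\|_2\le C_0\sqrt{\ln(em/\ell)/\ell}\;\|z\|_1$ for all $z\in Z$.

Doubling implies $g(\lambda x)\le(2\lambda)^{\log_2\beta}g(x)$ for $\lambda\ge1$. We use this to move factors $t^{O(1)}$ out of $g$.

Choose $u,v$ in the definition of $\kappa_g(k)$ that attain at least half the supremum. Put
$$w=\max(u,v),\qquad\ell=\left\lfloor \frac{w^2}{\min(u,v)^2}\right\rfloor\in[1,k],\qquad\psi=\frac{g(w)}{\ell\,g(w/\sqrt\ell)}.$$
Then $\min(u,v)\le w/\sqrt\ell\le\sqrt2\min(u,v)$. If $u=w$, this gives $\kappa_g(k)/2\le\beta\psi$. If $v=w$, it gives $\kappa_g(k)/2\le2/\psi$. Hence
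$$\max(\psi,1/\psi)\ge\kappa_g(k)/(4\beta).\tag{7}$$

Set $m=t\ell$, $\alpha=C_0\sqrt{\ln(et)}$ and $\eta=\alpha/\sqrt\ell$. Take $Z$ as above, so that $\|z\|_2\le\eta\|z\|_1$ on $Z$.

Say that a block with $m$ columns has *gap* $G$ if, for some $c>0$,

- it has an approximation of rank at most $\ell$ with cost at most $mc$; and
- fitting any one column by all the others costs at least $Gc$.

We construct one block for each term in (7).

**A block with gap $t^{-O_\beta(1)}\psi$.** Take $wI_m$. Fitting one column by the others costs $g(w)$. By duality,
$$\min_{y\in Z^\perp}\|e_j-y\|_\infty=\max\{z_j:z\in Z,\ \|z\|_1\le1\}\le\eta .$$
So there is an approximation of rank at most $\ell$ in which every entry has error at most $w\eta$. Its cost per column is at most
$$m\,g(w\eta)\le t^{O_\beta(1)}\ell\,g(w/\sqrt\ell).$$

**A block with gap $t^{-O_\beta(1)}/\psi$.** Let $Q$ be the orthogonal projection onto $Z^\perp$. Form $B$ by stacking $M$ copies of $Q$ above $wI_m$, where $M$ is a large integer. Keeping only the copies of $Q$ gives rank at most $\ell$ and costs $g(w)$ per column.

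A residual from fitting column $j$ by the others has the form $Bz$ with $z_j=1$. In particular, $\|z\|_2\ge1$. Put $\zeta=1/(2+2\eta\sqrt m)$.

If $\|Qz\|_2>\zeta$, then $\|Bz\|_g\ge Mg(\zeta/\sqrt m)$. Choose $M$ so that this is at least $\ell\,g(w/\sqrt\ell)$.

Otherwise, since $z-Qz\in Z$,
$$\|z\|_2-\zeta\le\eta\,(\|z\|_1+\sqrt m\,\zeta),$$
and so $\|z\|_1\ge\|z\|_2/(2\eta)$. Let $J=\{i:|z_i|\ge\|z\|_2/(4\eta m)\}$. Then $\sum_{i\in J}|z_i|\ge\|z\|_2/(4\eta)$, and Cauchy–Schwarz gives $|J|\ge1/(16\eta^2)$. Consequently,
$$\|Bz\|_g\ge\|wz\|_g\ge\frac{\ell}{16\alpha^2}\,g\!\left(\frac{w}{4\alpha t\sqrt\ell}\right)\ge t^{-O_\beta(1)}\ell\,g(w/\sqrt\ell).$$

**Conclusion.** By (7), one of the two blocks has gap $G\ge t^{-O_\beta(1)}\kappa_g(k)$. Take the direct sum of $\lfloor k/\ell\rfloor$ copies of it. This matrix has $d\in[tk/2,tk]$ columns, and $\mathrm{OPT}\le dc$. A set of at most $tk/4$ columns omits at least $d/2$ columns, each of which costs at least $Gc$. Its distortion is at least $G/2$.

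For the $\ell_p$ norm with $p<\infty$, apply this to $g(x)=|x|^p$ and take $p$th roots. For $p=\infty$, use $I_{tk}$ with $\ell=k$. Then $\mathrm{OPT}\le\alpha/\sqrt k$, while every proper subset of the columns has cost $1$. $\square$
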